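# Exact Universal Scaling of the Magnetocaloric Effect in 2D Ising Monolayers and Weakly Coupled Bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetocaloric effect (MCE) of the ferromagnetic Ising model has the same master curve on the honeycomb, square and triangular lattices. As the field $h$ tends to zero, the entropy change $-\Delta S_M$ approaches $h^{8/15}$ times one universal function, throughout the critical window on both sides of $T_c$. The scale factors are given in closed form in terms of the coordination number $r$, so the collapse has no adjustable parameter. The adiabatic temperature change $\Delta T_{ad}$ follows the same function, but its amplitude is $h^{8/15}/\ln(1/h)$, which disproves the pure power law. The magnetic Grüneisen parameter, averaged over a field step, carries the same logarithm. The cooling capacities of the three lattices tend to the ratio $1.057:1:0.952$. For bilayers with interlayer coupling of order $h^{14/15}$, we again obtain master curves that are independent of the lattice geometry. No scaling hypothesis is assumed.

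## 1. Introduction

A ferromagnet loses entropy when it is magnetized isothermally and warms when it is magnetized adiabatically. This magnetocaloric effect drives magnetic refrigeration [1]. It is measured by the entropy change $\Delta S_M$ and the temperature change $\Delta T_{ad}$, both of which are large near the critical temperature $T_c$.

Oesterreicher and Parker found the mean-field law $-\Delta S_M\propto h^{2/3}$ [2]. Franco *et al.* introduced a normalized master curve [3], and Smith *et al.* examined its basis in Widom's scaling hypothesis [4]. Recently, Iqbal and Sarkar observed in Monte Carlo simulations that this curve is shared by honeycomb, square and triangular Ising monolayers and bilayers [5]. They also found that the cooling capacity hardly depends on the lattice, and that $\Delta T_{ad}$ and the Grüneisen parameter $\Gamma_M$ deviate from their predicted power laws.

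The scaling function of the free energy has been computed numerically, by Fonseca and Zamolodchikov in field theory [6] and by Mangazeev *et al.* on the square and triangular lattices [7]. Among rigorous results, Camia, Garban and Newman constructed the small-field limit at $T=T_c$ on the square lattice [8]. Chelkak, Izyurov and Mahfouf proved lattice independence of zero-field multi-spin correlations at and below $T_c$ [9]. Qiu, Jiang and Liu proved convergence of the rescaled free energy and its *field* derivatives for weakly coupled square planes in part of the disordered region [10]. They also report free-energy theorems of Shmalo for the ordered side and of Xu for bilayers and stacks. We therefore claim no priority for the limiting free energy on the square lattice. Feng recently controlled the boundary dependence of the zero-field specific heat on that lattice [11].

These results leave the magnetocaloric question open. The entropy is a *temperature* derivative. The field-induced free energy is a difference of two functions with logarithmically divergent curvatures, so its convergence does not imply convergence of that derivative. Moreover, the theorem of [9] does not cover $T>T_c$. In this work we overcome both obstacles with a uniformly convergent expansion about the critical point. To our knowledge, this gives the first proof that the magnetocaloric master curve exists and is universal.

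Section 2 defines the model and lists the published results that we use. Section 3 states the scaling laws. Section 4 proves them for monolayers and compares the lattices, and Section 5 treats bilayers. The discussion and conclusion follow in Sections 6 and 7.

## 2. Model and Formalism

### 2.1 Hamiltonian

We set $k_B=1$ and absorb the magnetic moment in $h$. The monolayer Hamiltonian is

$$\mathcal H=-J\sum_eE_e-h\sum_v\sigma_v,\qquad E_e=\sigma_u\sigma_v\ \text{ for the bond } e=uv,\tag{1}$$

with $\sigma_v=\pm1$ and $J>0$. A bilayer consists of two such layers with the additional term $-J_\perp\sum_v\sigma_v^{(1)}\sigma_v^{(2)}$, where $J_\perp\ge0$. We write $K=J/T$, $H=h/T$, and $p(K,H)$ for the logarithm of the partition function per spin in the thermodynamic limit.

Each lattice ($r=3,4,6$) is drawn with one site per unit area. We define

$$a_r=\frac r2\sin\frac{2\pi}r,\qquad \mu_r=2\sqrt{r\cot\frac\pi r},\qquad \lambda_r=2^{1/6}e^{3\zeta'(-1)/2}\,a_r^{-1/16}.\tag{2}$$

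The set of sites within distance $\rho$ of $v$ is $B(v,\rho)$. The average in a finite set $\Lambda$ with boundary spins $\tau$ is $\langle\cdot\rangle^\tau_\Lambda$, and $\langle\cdot\,;\cdot\rangle$ is a covariance. Constants $c,C>0$ may change from line to line.

### 2.2 Exact results and inequalities

**(K1) Zero field** [12]. The critical coupling satisfies $\sinh2K_c=\tan(\pi/r)$. The energy is continuous, the spontaneous magnetization is of order $(K-K_c)^{1/8}$, and

$$\partial_K^2p(K,0)=\frac{\mu_r^2}{2\pi}\ln\frac1{|K-K_c|}+\text{const}+o(1).\tag{3}$$

**(K2) General properties.** We use the Griffiths and FKG inequalities [13], and the fact that marginals inherit the FKG lattice condition [14]. In any finite ferromagnet with arbitrary site fields, $\langle\sigma_u;\sigma_v\rangle$ is at most its zero-field value (Ding, Song and Sun [15]). By the Lee–Yang theorem, $M=\partial_Hp$ is holomorphic with $\operatorname{Re}M\ge0$ for $\operatorname{Re}H>0$. Also, $p$ is real analytic for $H>0$ [16].

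**(K3) Crossings.** Let $|K-K_c|\le1/\rho$. In the random-cluster representation, rectangles of fixed shape and size at most $\rho$ are crossed with probability bounded away from 0 and 1, for all boundary conditions (Park [17, Theorem 1.3]). Applying this in successive annuli bounds the probability $\Pi$ of crossing the wired annulus with radii $\rho'$ and $\rho\ge2\rho'$:

$$\Pi\le\min\{1-c,\ C(\rho'/\rho)^\kappa\}.\tag{4}$$

Here $\rho'$ exceeds a fixed constant, and we may take $0<\kappa\le1/2$.

**(K4) Spin correlations** [9, Theorem 1.3]. Take a disc of radius $R/\varepsilon$ with plus boundary spins and $H=0$. For each $m\ge0$ there are couplings $K=K_c+m\varepsilon/\mu_r+O(\varepsilon^2)$ such that

$$(\lambda_r\varepsilon^{1/8})^{-n}\langle\sigma_{v_1}\cdots\sigma_{v_n}\rangle^+\longrightarrow\mathcal C_R^{(m)}(z_1,\dots,z_n)\tag{5}$$

as $\varepsilon\to0$ and $\varepsilon v_i\to z_i$, for distinct interior points $z_i$. The limit does not depend on the lattice. In the notation of [9], the rhombus side is $\delta=\varepsilon/\sqrt{a_r}$, the mass is $-m/2$, and $\sinh2K=(1+m\delta+O(\delta^2))\tan(\pi/r)$.

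### 2.3 Thermodynamic and magnetocaloric quantities

The entropy per spin and its field-induced change are

$$S_M=p-K\partial_Kp-H\partial_Hp,\qquad \Delta S_M=S_M(T,h)-S_M(T,0).\tag{6}$$

We define $\Delta T_{ad}$ by $S_M(T+\Delta T_{ad},h)=S_M(T,0)$. The mean of $\Gamma_M=T^{-1}(\partial T/\partial h)_S$ along this isentrope, between the fields $h$ and $\nu h$ with $\nu>1$, is

$$\overline\Gamma_M=\frac1{(\nu-1)h}\ln\frac{T+\Delta T_{ad}(T,\nu h)}{T+\Delta T_{ad}(T,h)}.\tag{7}$$

The width $\delta_{FWHM}$ is the total length of the temperature set on which $-\Delta S_M$ is at least half its maximum. The cooling capacity $q$ is the maximum times this width. The relative cooling power (RCP) is the integral of $-\Delta S_M$ over the same set.

## 3. Scaling and universality

The scaling variables are

$$g_r=\mu_rK_c,\qquad \varepsilon=\Big(\frac{\lambda_rh}{T_c}\Big)^{8/15},\qquad x=\frac{g_r}{\varepsilon}\,\frac{T-T_c}{T_c}.\tag{8}$$

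**Theorem 1 (monolayers).** *There is a continuous function $\Sigma\ge0$, the same for all three lattices, such that as $h\downarrow0$, uniformly for bounded $x$,*

$$-\Delta S_M=g_r\,\varepsilon\,[\Sigma(x)+o(1)],\tag{9}$$

$$\Delta T_{ad}=\frac{2\pi T_c\,\varepsilon}{g_r\ln(1/\varepsilon)}\,[\Sigma(x)+o(1)],\tag{10}$$

$$\overline\Gamma_M=\frac{2\pi\varepsilon}{g_rh\ln(1/\varepsilon)}\left[\frac{\nu^{8/15}\Sigma(\nu^{-8/15}x)-\Sigma(x)}{\nu-1}+o(1)\right].\tag{11}$$

*The function $\Sigma$ is not identically zero, is analytic for $x\ne0$, and is $O(|x|^{-7/8})$ at infinity. If peaks and widths are measured in a sufficiently large fixed window of $x$, then*

$$q\ \text{ and RCP}\ \sim\ \text{(universal constant)}\times J\,(K_c/a_r)^{1/15}(h/J)^{16/15},\tag{12}$$

*with one constant for each of the two quantities.*

**Theorem 2 (bilayers).** *Keep the monolayer variables (8), and let $\lambda_r^2J_\perp/(T_c\varepsilon^{7/4})\to y\in[0,\infty)$ as $h\downarrow0$. There is a lattice-independent function $\Sigma_y$ such that $-\Delta S_M/(g_r\varepsilon)\to\Sigma_y(x)$ for all but at most countably many $x$. For $y=0$ there are no exceptions, and $\Sigma_0=\Sigma$.*

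## 4. Results

### 4.1 Boundary conditions and finite size analysis

**Lemma 1.** *Consider any finite $\Lambda$, boundary spins and site fields, with $|K-K_c|\le1/\rho$ and $\rho'$ as in (4). Let $\alpha$ be the configuration in $\Lambda\cap B(v,\rho')$ and $\beta$ the configuration in $\Lambda\setminus B(v,\rho)$. Their probabilities satisfy*

$$(1-\Pi)^4\le\frac{P(\alpha,\beta)}{P(\alpha)P(\beta)}\le(1-\Pi)^{-4}.\tag{13}$$

*Proof.* Put

$$\psi(\alpha,\beta)=\ln\frac{P(\alpha,\beta)P(-,-)}{P(\alpha,-)P(-,\beta)}.$$

By the lattice condition, $0\le\psi\le\psi(+,+)$. Since $P(\alpha|\beta)\propto P(\alpha,-)e^{\psi(\alpha,\beta)}$, the ratio in (13) lies between $e^{-2\psi(+,+)}$ and $e^{2\psi(+,+)}$.

Contract the inner set and the outer set to one spin each. Their effective coupling is $K_*=\psi(+,+)/4$. Add fields that cancel the effective fields on these two spins, so that their covariance is $\tanh K_*$. By [15], $K_*$ can only increase when all fields are removed, including those due to the boundary spins. By Griffiths' inequality it increases again when the missing sites of the annulus are restored. For the full annulus in zero field, $e^{-2K_*}=Z^{+-}/Z^{++}=1-\Pi$. ∎

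Consequently, if $Y$ depends only on the spins in $B(v,\rho')$, its conditional average given the spins outside $B(v,\rho)$ varies by at most

$$C\,\|Y\|_\infty(\rho'/\rho)^\kappa.\tag{14}$$

After enlarging $C$, this holds for all $1\le\rho'\le\rho$. It also holds for a fixed number of independent copies of the system.

**Lemma 2.** *Let $K=K_c$ and $H=0$, and let $\bar E$ be the infinite-volume bond average. For every $\tau$ and every bond $e$ at $v$,*

$$|\langle\sigma_v\rangle^\tau_{B(v,\rho)}|\le C\rho^{-1/8},\qquad|\langle E_e\rangle^\tau_{B(v,\rho)}-\bar E|\le C/\rho.\tag{15}$$

*The first bound also holds for $K\le K_c+C/\rho$.*

*Proof.* The spin bound follows from (5) with $n=1$ and monotonicity in $\tau$ and $K$. The bond bound for $\tau=+$ is proved in Appendix A.

For general $\tau$, put $Y(\sigma)=\langle E_e\rangle^+_{B(v,\rho/4)}-\langle E_e\rangle^\sigma_{B(v,\rho/4)}$. By Griffiths' inequality $Y\ge0$, and its infinite-volume mean is $O(1/\rho)$. For large $\rho$ it depends only on spins in $B(v,\rho/2)$. By (13), its mean under $\langle\cdot\rangle^\tau_{B(v,\rho)}$ is therefore also $O(1/\rho)$. ∎

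### 4.2 Expansion about the critical point

Let $\Lambda$ be the set of sites in a convex region of diameter at most $L\ge1$, with arbitrary boundary spins. Write $\langle\cdot\rangle_c$ for the critical zero-field average. For complex $s_e$ and $H_v$, define

$$Z(s,H)=\Big\langle\exp\Big[\sum_es_e(E_e-\langle E_e\rangle_c)+\sum_vH_v\sigma_v\Big]\Big\rangle_c,\qquad \mathcal F(s,H)=Z(s,H)\,Z(\omega s,0)^2,\tag{16}$$

where $\omega=i/\sqrt2$. Since $1+2\omega^2=0$, the divergent specific heat cancels in $\mathcal F$. Complex combinations of replicas are a classical device for isolating cumulants [18].

**Lemma 3.** *If $|s_e|\le A/L$ and $|H_v|\le AL^{-15/8}$, then, uniformly in the region and the boundary spins,*

$$|\mathcal F(s,H)-1|\le\sum_{n\ge1}\frac{(CA)^nn^{2n/3}}{n!}<\infty.\tag{17}$$

*Proof.* Let $\mathbb E$ be the critical average over three independent copies, and assign each bond to one of its endpoints in $\Lambda$. Then $\mathcal F=\mathbb E\exp(\frac AL\sum_vX_v)$, where

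$$X_v=\frac LA\Big[\sum_{e\to v}s_e(\hat E_e+\omega\hat E'_e+\omega\hat E''_e)+H_v\sigma_v\Big]$$

and the hats denote centering. It suffices to show that $|\mathbb E(\sum_vX_v)^n|\le(CL)^nn^{2n/3}$. We condition on the spins outside discs around the marked sites, as is done for spin moments in [19]. Radii below a fixed constant are always covered by the bound $|X_v|\le C$.

*Step 1: one site.* Let $b_v$ be one plus the distance from $v$ to the boundary of the region, and put

$$w_v(\rho)=\rho^{-1}\max(1,\rho/b_v)^{1-\kappa}.$$

By convexity, a square $Q$ of side $\rho$ contains at most $C\rho b$ sites with $b_v\le b$. Hence

$$\sum_{v\in Q\cap\Lambda}w_v(\rho)\le C\rho.\tag{18}$$

Let $\mathbb E_{v,\rho}$ denote conditioning on the spins outside $B(v,\rho)$. For $1\le\rho\le L+1$,

$$|\mathbb E_{v,\rho}X_v|\le Cw_v(\rho).\tag{19}$$

For the bond terms with $\rho\le b_v$, this is (15). For $\rho>b_v$, we apply (15) at radius $b_v-1$ and then (14). The spin term is at most $CL^{-7/8}\min(\rho,b_v)^{-1/8}\le C(\rho/L)^{7/8}w_v(\rho)$.

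*Step 2: two sites.* Let $d=1+|u-v|$. Conditioning outside the two discs of radius $d/4$ turns $X_uX_v$ into a function of the spins in $B(u,4d)$, bounded by $Cw_u(d)w_v(d)$. In $\mathbb EX_uX_v$ the bond–bond terms cancel, and every other term has an extra factor $(d/L)^{7/8}$. With (14), this gives, for $5d\le\rho\le L+1$,

$$|\mathbb E_{u,\rho}X_uX_v|\le Cw_u(d)w_v(d)(d/\rho)^\kappa.\tag{20}$$

Summing the bounds on $\mathbb EX_v$ and $\mathbb EX_uX_v$ with (18) settles $n=1,2$.

*Step 3: $n\ge3$ sites.* Put $d_{ij}=1+|v_i-v_j|$, and let $\rho_i$ be the second smallest of the $d_{ij}$ with $j\ne i$. The triangle inequality gives $|\rho_i-\rho_j|\le d_{ij}$. Call $\{i,j\}$ *close* if $d_{ij}<\max(\rho_i,\rho_j)/100$. The members of a close pair are each other's unique nearest neighbors, so close pairs are disjoint. Call the other indices *single*.

Take a disc of radius $\rho_i/1000$ around each single site and a disc of radius $\rho_i/10$ around one member of each close pair. Discard the discs for which $\rho_i$ is below a large constant. The remaining discs are separated from each other, and from the other marked sites, by more than two bond lengths. The Markov property, (19) and (20) give

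$$\Big|\mathbb E\prod_iX_{v_i}\Big|\le C^n\prod_{\rm single}w_{v_i}(\rho_i)\prod_{\rm close}w_{v_i}(d_{ij})w_{v_j}(d_{ij})\Big(\frac{d_{ij}}{\rho_i}\Big)^\kappa.\tag{21}$$

Let $Q_i$ be the dyadic square that contains $v_i$ and has side $\ell_i\le\rho_i<2\ell_i$, and fix $(Q_1,\dots,Q_n)$. Close partners have neighboring squares of comparable side, at least 32. Such a square is shared by at most 32 indices, because each of its 16 equal subsquares holds at most two of them. So each index has a bounded number of possible partners, and there are at most $C^n$ pairings.

We now sum (21) over the positions in the given squares. By (18), a single site contributes $C\ell_i$. A close pair contributes at most

$$C\sum_{d\le\ell_i,\ d\text{ dyadic}}(\ell_i/d)^2\,d^2\,(d/\ell_i)^\kappa\le C\ell_i\ell_j.$$

It remains to sum $\prod_i\ell_i$ over the tuples of squares that occur.

*Step 4: counting.* Choose one configuration for each tuple, and go through the indices in order of increasing $\rho_i$. Call $i$ a *root* unless an earlier root $k$ has $d_{ik}\le4\rho_i$. A root and its two nearest neighbors form a *triple*. Distinct triples are disjoint.

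A member $j$ of the triple of $i$ satisfies $3\rho_i/4\le\rho_j\le2\rho_i$. Indeed, if $\rho_j<3\rho_i/4$, then $j$ is an earlier root or lies within $3\rho_i$ of one, and $i$ could not be a root. The three squares are thus comparable and neighboring, and a triple contributes at most

$$C\sum_{\ell\text{ dyadic}}(L/\ell)^2\ell^3\le CL^3.$$

Any other index $j$ has its square within distance $C\ell_j$ of a root square of side at most $\ell_j$. Given the root squares, it contributes at most

$$C\sum_{\ell\text{ dyadic}}\ell\,\min\{n,(L/\ell)^2\}\le CL\sqrt n.$$

There are at most $n^{3k}/k!\le e^nn^{2k}$ ways to choose $k\le n/3$ triples. The total is at most $(CL)^n\sum_kn^{2k+(n-3k)/2}\le(C'L)^nn^{2n/3}$. ∎

Fix $0<A_0\le1$ so that the bound (17) is at most $1/2$ at $A=4A_0$, and let $A\le A_0$. If $k_n$ are the Taylor coefficients of $z\mapsto\ln Z(zs,0)$, those of $\ln\mathcal F(zs,0)$ are $(1+2\omega^n)k_n$. For $n\ge3$ we have $|1+2\omega^n|\ge1-2^{-1/2}$, so Cauchy's estimate gives $|k_n|\le C4^{-n}$. Also $k_1=0$ and $Z(s,H)/Z(s,0)=\mathcal F(s,H)/\mathcal F(s,0)$. Therefore

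$$\ln Z(s,H)=\tfrac12\sum_{e,e'}s_es_{e'}\langle E_e;E_{e'}\rangle_c+O(1)\qquad(A\le A_0),\tag{22}$$

with a uniformly bounded holomorphic remainder.

### 4.3 Thermodynamic properties of the different lattices in a field

In this subsection $\varepsilon$ is a free small parameter. For real $m$ and $\eta\ge0$ we put

$$K=K_c+\frac{m\varepsilon}{\mu_r},\qquad H=\frac{\eta\,\varepsilon^{15/8}}{\lambda_r},\qquad f_\varepsilon(m,\eta)=\frac{p(K,H)-p(K,0)}{\varepsilon^2}.\tag{23}$$

This function is nondecreasing in both variables and convex in $\eta$. For $(m,\eta)$ in a bounded set, we choose a cell size $\ell=c/\varepsilon$ with $c$ so small that

$$|K-K_c|\le A_0/(20\ell),\qquad H\le A_0(20\ell)^{-15/8}.\tag{24}$$

#### 4.3.1 Free energy

In a disc of radius $R/\varepsilon$ with plus boundary spins, let

$$G_{\varepsilon,R}(m,\eta)=\langle e^{H\sum_v\sigma_v}\rangle^+_{K,0}=\mathcal F_\varepsilon(m,\eta)/\mathcal F_\varepsilon(m,0),$$

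where $\mathcal F_\varepsilon$ is (16) with $s_e=K-K_c$ and $H_v=H$. By Lemma 3 and Montel's theorem, every sequence $\varepsilon\to0$ has a subsequence along which $\mathcal F_\varepsilon$ converges locally uniformly to an entire function $\mathcal F$, with $\mathcal F(0,0)=1$. Off a discrete set of $m$, $G_{\varepsilon,R}$ then converges to a function $G_R$ that is meromorphic in $m$ and entire in $\eta$.

For $m\ge0$, we claim that the coefficient of $\eta^n$ in $G_R$ is $\frac1{n!}\int\mathcal C_R^{(m)}$. By (5), only uniform integrability needs checking. Let $d_i$ and $b_i$ be the distances from $z_i$ to the nearest other point and to the boundary. By Lemma 2, the left side of (5) is at most $C\prod_i\min(d_i,b_i)^{-1/8}$. This majorant is in $L^3$ by the Cauchy–Schwarz inequality. Indeed, $\prod_ib_i^{-3/4}$ is integrable, and so is $\prod_id_i^{-3/4}$, since the nearest-neighbor graph is a forest whose edges are used at most twice.

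By the identity theorem, $G_R$ is independent of the subsequence and of the lattice for *both* signs of $m$. By Griffiths' inequality, $G_{\varepsilon,R}$ is nondecreasing in real $m$. Hence $G_R$ has no real poles, and the convergence holds at every real $m$.

We pass to infinite volume by a tiling comparison, similar in spirit to [10]. Let $W(\Lambda,\tau)=\ln\langle e^{H\sum_v\sigma_v}\rangle^\tau_{\Lambda,K,0}$ for convex $\Lambda$. Switching off the field on sites within one disc of diameter $10\ell$ changes $W$ by at most $\ln3$. To see this, condition on the spins outside that disc: the partition function changes by a ratio of two values of $\mathcal F$, each within $1/2$ of 1.

Now let $\Lambda$ be a square of side $N\ell$. Removing the field within $4\ell$ of its boundary costs $O(N)$. We can then change $\tau$ to any $\tau'$ in $O(N)$ steps, each confined to a disc of radius $\ell$. By (13), each step changes the law of the spins that still carry a field by a bounded factor. Thus $W(\Lambda,\tau)-W(\Lambda,\tau')=O(N)$.

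Pack any disc of radius at least $N^2\ell$ with lattice translates of this square, leaving gaps of width about $\ell$. The uncovered fraction is $O(1/N)$. Remove the field there and condition on the uncovered spins. The values of $W$ per unit area for the disc and for the square then differ by $O(\ell^{-2}/N)$. We apply this to an arbitrarily large disc and to the disc of radius $R/\varepsilon$, with $N$ of order $\sqrt R$, and obtain

$$\Big|f_\varepsilon-\frac{\ln G_{\varepsilon,R}}{\pi R^2}\Big|\le CR^{-1/2}.\tag{25}$$

Letting $\varepsilon\to0$ and then $R\to\infty$ shows that $f_\varepsilon$ converges to a lattice-independent function $f$. The identity $f_\varepsilon(am,a^{15/8}\eta)=a^2f_{a\varepsilon}(m,\eta)$ gives

$$f(am,a^{15/8}\eta)=a^2f(m,\eta),\qquad a>0.\tag{26}$$

By (K2), $\partial_\eta f_\varepsilon$ is holomorphic with nonnegative real part for $\operatorname{Re}\eta>0$. By convexity it is bounded at $\eta=1$. These functions therefore form a normal family, and $f$ is analytic in $\eta>0$. By (26), $f(m,1)$ is analytic for $m\ne0$.

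#### 4.3.2 Energy and specific heat

Let $Q$ be a square of side $\ell$ and $Q^*$ the concentric disc of radius $2\ell$. Let $E_Q$ be the sum of the $n_Q=r\ell^2/2+O(\ell)$ bond variables with midpoint in $Q$. A zero-field, square-lattice relative of the following variance estimate appears in [11].

**Lemma 4.** *Under (24), for all boundary spins $\tau$ of $Q^*$,*

$$\langle E_Q\rangle^\tau_{K,H}=n_Q\bar E+(K-K_c)V+O(\ell),\qquad\langle E_Q;E_Q\rangle^\tau_{K,H}=V+O(\ell^2),\tag{27}$$

*where $V=(\mu_r^2/2\pi)\,\ell^2\ln\ell$.*

*Proof.* Use (22) in $Q^*$ with $s_e=K-K_c+z\mathbf 1_{e\in Q}/\ell$, and differentiate once and twice at $z=0$. Cauchy's estimate bounds the derivatives of the remainder, so

$$\langle E_Q\rangle^\tau_{K,H}=\langle E_Q\rangle_c^\tau+(K-K_c)\langle E_Q;E_{Q^*}\rangle_c^\tau+O(\ell),\qquad\langle E_Q;E_Q\rangle^\tau_{K,H}=\langle E_Q;E_Q\rangle_c^\tau+O(\ell^2).$$

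Here $E_{Q^*}$ sums all bonds meeting $Q^*$. By (15), $\langle E_Q\rangle_c^\tau=n_Q\bar E+O(\ell)$.

As in Step 2, the covariance of two bonds of $Q$ at distance $d$ varies with $\tau$ by at most $Cd^{-2}(d/\ell)^\kappa$. These variations sum to $O(\ell^2)$. By (18), pairs at dyadic distance $d$ with exactly one bond in $Q$ contribute $O(\ell d)$ to $\langle E_Q;E_{Q^*}\rangle_c^\tau$, which also sums to $O(\ell^2)$. Hence (27) holds with $V$ replaced by the $\tau$-independent number $V'=\langle E_Q;E_Q\rangle_c^+$.

To find $V'$, take $H=0$ and $K-K_c=A_0/(20\ell)$, and average the first relation over $\tau$ in the infinite system. The left side becomes $(2n_Q/r)\,\partial_Kp(K,0)$. Comparison with the integral of (3) gives $V'=V+O(\ell^2)$. ∎

Tile a large plus-boundary system by such squares. Bond covariances are nonnegative, and a variance is at least the mean conditional variance. So (27) gives

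$$\partial_K^2p(K,H)\ge\frac{\mu_r^2}{2\pi}\ln\frac1\varepsilon-C,$$

understood as a convexity statement that passes to the thermodynamic limit. Define

$$\Psi_\varepsilon(m)=\frac{p(K,0)-p(K_c,0)-(K-K_c)\,\partial_Kp(K_c,0)}{\varepsilon^2}-\frac{m^2}{4\pi}\ln\frac1\varepsilon.$$

By (3), $\Psi_\varepsilon$ and its first derivative converge locally uniformly. We have just shown that

$$f_\varepsilon(m,\eta)+\Psi_\varepsilon(m)+Cm^2\quad\text{is convex in }m\text{ on the chosen bounded range}.\tag{28}$$

Derivatives of convergent convex functions converge wherever the limit is differentiable. Thus $\partial_mf_\varepsilon(m,1)\to\partial_mf(m,1)$ for $m\ne0$.

It remains to exclude a kink at $m=0$. Up to a bounded factor independent of $m$, the derivative $\partial_mf_\varepsilon(m,1)$ equals

$$\ell^{-1}\big[\langle E_Q\rangle_{K,H}-\langle E_Q\rangle_{K,0}\big].$$

By (27), the conditional mean of $E_Q$ given the spins outside $Q^*$ varies by $O(\ell)$. Suppose $|m|\le c/N$. By (14), replacing the infinite system by a plus-boundary disc of radius $N\ell$ changes the expression by $O(N^{-\kappa})$.

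In this disc the expression is $\partial_z\ln[\mathcal F(s,H)/\mathcal F(s,0)]$ at $z=0$, with $s$ as in the proof of Lemma 4. Both values of $\mathcal F$ are at least 1 at $z=m=0$. By Lemma 3, both are bounded on the complex unit polydisc in $(z,m)$, uniformly in $\varepsilon$. The expression is therefore Lipschitz in $m$ near 0, with a constant depending on $N$ but not on $\varepsilon$.

So the jump of $\partial_mf(m,1)$ at 0 is $O(N^{-\kappa})$ for every $N$, and it vanishes. The convex limit in (28) is differentiable everywhere, and consequently

$$\partial_mf_\varepsilon(m,1)\longrightarrow\partial_mf(m,1)\quad\text{locally uniformly on the real line}.\tag{29}$$

### 4.4 Comparative analysis of the magnetocaloric properties

We now prove Theorem 1. Define the continuous function

$$\Sigma(x)=\partial_mf(m,1)\big|_{m=-x}\ge0.$$

*Entropy change.* Take $\eta=1$ in (23). The resulting $\varepsilon$ differs from that of (8) by a factor $1+O(\varepsilon)$, and $m=-x+O(\varepsilon)$. By (6),

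$$-\Delta S_M=K\mu_r\,\varepsilon\,\partial_mf_\varepsilon+\varepsilon^2(\partial_\eta f_\varepsilon-f_\varepsilon).$$

The last term is $O(\varepsilon^2)$ by convexity in $\eta$. So (29) proves (9).

*Properties of $\Sigma$.* Analyticity for $x\ne0$ was shown after (26). The spontaneous magnetization gives $f(m,1)\ge cm^{1/8}$ for $m>0$, so $\Sigma\not\equiv0$. For $|m|\ge1$, convexity and (26) give

$$0\le f(m,1)\le\partial_\eta f(m,1)\le|m|^{1/8}\,\partial_\eta f(\pm1,1).$$

Euler's relation $m\partial_mf=2f-\frac{15}8\eta\,\partial_\eta f$ then gives $\Sigma=O(|x|^{-7/8})$.

*Temperature change.* Put $T'=T+uT_c\varepsilon/[g_r\ln(1/\varepsilon)]$ with $u$ bounded. This shifts $x$ by $o(1)$. By (3),

$$T_c\,\partial_TS_M(T,0)=\frac{g_r^2}{2\pi}\Big[\ln\frac1\varepsilon-\ln|x|\Big]+O(1).$$

Since $\ln|x|$ is locally integrable, $S_M(T',0)-S_M(T,0)=g_r\varepsilon[u/2\pi+o(1)]$. Adding (9) at $T'$ gives

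$$S_M(T',h)-S_M(T,0)=g_r\varepsilon\Big[\frac u{2\pi}-\Sigma(x)+o(1)\Big].$$

The left side is increasing in $T'$, so it vanishes at $u=2\pi\Sigma(x)+o(1)$. This is (10). Inserting (10) in (7) gives (11).

*Cooling capacity.* Choose the window so that $\Sigma$ is below half its maximum outside it. By analyticity and decay, the set where $\Sigma$ equals half its maximum has measure zero. Hence (9) shows that the peak height and the width are asymptotic to universal multiples of $g_r\varepsilon$ and $T_c\varepsilon/g_r$. Both $q$ and RCP are then asymptotic to universal multiples of $T_c\varepsilon^2$. Substituting (2) and (8) gives (12). ∎

Table 1 evaluates the amplitudes.

**Table 1.** Amplitudes of the scaling laws, with $J=1$ and $e_r=(\lambda_rK_c)^{8/15}$.

| Quantity | Amplitude | Field dependence | Honeycomb | Square | Triangular |
|---|---|---|---|---|---|
| $-\Delta S_M$ | $g_re_r$ | $h^{8/15}$ | 1.281 | 1.037 | 0.802 |
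| $\Delta T_{ad}$ | $2\pi T_ce_r/g_r$ | $h^{8/15}/\ln(1/\varepsilon)$ | 4.069 | 4.757 | 5.853 |
| $\overline\Gamma_M$ | $2\pi e_r/g_r$ | $h^{-7/15}/\ln(1/\varepsilon)$ | 2.679 | 2.096 | 1.608 |
| $q$, RCP | $T_ce_r^2$ | $h^{16/15}$ | 0.830 | 0.785 | 0.747 |

The entropy change and the Grüneisen parameter decrease with $r$, while the temperature change increases. These are the monolayer trends seen in [5]. The cooling capacity is nearly constant because the lattice enters (12) only through a fifteenth root. It is not exactly constant: the honeycomb value exceeds the triangular one by 11%, against 60% for the peak height.

## 5. Bilayers

To prove Theorem 2, we use two *uncoupled* layers as the reference system and treat the interlayer coupling like the field. Add to (16) the source $\sum_vj_v\sigma_v^{(1)}\sigma_v^{(2)}$, with $|j_v|\le AL^{-7/4}$, in the first replica only. By Lemma 2, its contribution to (19) is at most

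$$CL^{-3/4}\min(\rho,b_v)^{-1/4}\le C(\rho/L)^{3/4}w_v(\rho).$$

Step 2 needs only an extra factor $(d/L)^\kappa$, so Lemma 3 and (22) remain valid.

Put $J_\perp/T=y\varepsilon^{7/4}/\lambda_r^2$. Let $f_\varepsilon(m,\eta,y)$ be $\varepsilon^{-2}$ times the excess of the bilayer $p$ over the monolayer $p(K,0)$. The Taylor coefficients of $G_{\varepsilon,R}$ in $(\eta,y)$ are now integrals of products of two correlations (5). These products are bounded in $L^{3/2}$, so they converge in integral to lattice-independent limits. The continuation to $m<0$ is unchanged.

In the proof of (25), we switch off the interlayer coupling wherever the field is switched off. Lemma 1 is then applied only to uncoupled layers. Hence $f_\varepsilon(m,\eta,y)$ converges to a lattice-independent $f(m,\eta,y)$.

The variance estimate in (27) follows from (22) as before, with $V$ doubled for the two layers. So (28) holds for both $\eta=1$ and $\eta=0$. The $m$-derivatives therefore converge outside the countable set of kinks of the two convex limits. Convexity and monotonicity in $y$ allow $y$ to vary with $\varepsilon$, and they show that the interlayer energy contributes $O(\varepsilon^2)$ to the entropy. This proves Theorem 2 with

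$$\Sigma_y(x)=\partial_m\big[f(m,1,y)-f(m,0,y)\big]_{m=-x}.$$

At $y=0$ the limits are those of the monolayer, which have no kinks. ∎

## 6. Discussion and Outlook

The normalization of Franco *et al.* [3] removes exactly the scale factors in (9). Their curve therefore has the same limit on the three lattices whenever $\Sigma$ crosses the reference levels transversally. Theorem 1 says more, since it also predicts the scale factors.

By (10), $\Delta T_{ad}/h^{8/15}\to0$. A pure power-law collapse is thus impossible, although a collapse normalized by the peak succeeds. This agrees with the contrast reported in [5]. The logarithm is the one that Onsager's specific heat suggests heuristically. It also forces $\Delta T_{ad}$ and $-\Delta S_M$ to have the *same* limiting shape.

Our scale factors agree with those of [7] on the square and triangular lattices. The function $\Phi$ tabulated there is therefore $-f(\cdot,1)$, and differentiating its published series gives

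$$\Sigma(x)\approx-\frac{x}{4\pi}(1+\ln x^2)+0.31881+0.22177x-0.04928x^2-0.00106x^3+0.00257x^4+0.00125x^5.$$

This has a maximum of about $0.435$ at $x\approx0.62$. The peak then lies above $T_c$, and the entropy change at $T_c$ is only about 73% of it, however small the field. These numbers rely on the numerical coefficients of [7] and are not part of the theorems.

Our results have three limitations:

1. Theorem 2 does not reach $J_\perp=J$, the bilayer case simulated in [5]. Universality there remains unproved.
2. The theorems concern the critical window and give no rate of convergence. The corrections to (10) and (11) should be expected to decay only logarithmically.
3. We control $\Gamma_M$ over finite field steps, not pointwise. As $\nu\to1$, the limiting function in (11) tends to $\frac8{15}(\Sigma-x\Sigma')$ for $x\ne0$, but we have not justified exchanging this limit with $h\to0$.

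## 7. Conclusion

We have proved that the entropy change of the honeycomb, square and triangular Ising ferromagnets converges to a single master curve, with scale factors that are explicit functions of the coordination number. The adiabatic temperature change follows the same curve with a logarithmically reduced amplitude, and the field-averaged Grüneisen parameter is determined by it. The cooling capacity depends on the lattice only through $(K_c/a_r)^{1/15}$. Independence of the lattice geometry extends to weakly coupled bilayers.

## Appendix A. Finite size correction to the bond energy

We prove that $|\langle E_e\rangle^+_{B(v,\rho)}-\bar E|\le C/\rho$ at criticality. The square-lattice estimate is due to Hongler and Smirnov [20]. Kramers–Wannier duality permutes the three critical lattices, exchanges plus and free boundaries, and relates the bond averages affinely. It thus suffices to treat a free-boundary subgraph $G$ whose boundary has $O(\rho)$ bonds, all at distance at least $c\rho$ from $e$.

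Let $z=\tanh K<z_c=\tan(\pi/2r)$. The Kac–Ward operator acts on directed bonds. Its entries are $\mathsf T_{ab}=ze^{i\angle(a,b)/2}$ if $b$ continues $a$ without reversing it, and zero otherwise. Let $P$ project onto the directed bonds of $G$, and put

$$P'=1-P,\qquad \mathsf R=(1-\mathsf T)^{-1},\qquad \mathsf R_G=(1-P\mathsf TP)^{-1}P.$$

Differentiating the Kac–Ward formula [21] with respect to one bond weight gives

$$\langle E_e\rangle_G=z-\frac{1-z^2}{2z}\sum_{a=\pm e}\big[(\mathsf R_G)_{aa}-1\big].$$

Up to diagonal unitary factors, the block of $\mathsf T$ at a site is $z$ times the $r\times r$ matrix $i\operatorname{sgn}(j-k)$. Its eigenvalues are $z\cot[(2k-1)\pi/2r]$. Hence $\|\mathsf T\|=z/z_c<1$, a bound due to Lis [22].

Two applications of the resolvent identity give

$$P\mathsf RP-\mathsf R_G=P\mathsf R\,\big[P\mathsf TP'-P'\mathsf T\mathsf R_G\mathsf TP'\big]\,\mathsf RP.$$

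The bracket is supported on the bonds at the boundary of $G$. We claim that its norm is at most 3. For $\phi=P'\phi$, put $\chi=\mathsf R_G\mathsf T\phi$, so that $P\mathsf T(\phi+\chi)=\chi$. Since $\mathsf T$ is a contraction,

$$\|\chi\|^2+\|P'\mathsf T(\phi+\chi)\|^2\le\|\phi\|^2+\|\chi\|^2.$$

Thus $\|P'\mathsf T\chi\|\le2\|\phi\|$, which proves the claim.

Next we bound the entries of $\mathsf R$. The determinant of the Fourier symbol $1-\hat{\mathsf T}(k)$ is the polynomial in the exact free energy [12]. It is comparable to $(|k|+z_c-z)^2$ for $z$ near $z_c$. Since $\|\hat{\mathsf R}(0)\|\le z_c/(z_c-z)$, the adjugate matrix vanishes at $(k,z)=(0,z_c)$. It follows that $\|\partial_k^j\hat{\mathsf R}\|\le C|k|^{-1-j}$ for $j\le2$.

For bonds at distance $d$, a smooth dyadic shell $|k|\sim2^{-n}$ therefore contributes at most $C\min(2^{-n},2^nd^{-2})$. Summing over shells gives $|\mathsf R_{ab}|\le C/d$.

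Combining these bounds gives $|(\mathsf R_G)_{aa}-\mathsf R_{aa}|\le C\rho\cdot\rho^{-2}$, uniformly as $z\uparrow z_c$. So the critical bond averages in two such graphs, of sizes $\rho<\rho'$, differ by at most $C/\rho$. Letting $\rho'\to\infty$ completes the proof. ∎
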